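\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Pig}{\mathcal{M}}
\newcommand{\pw}{\mathfrak{p}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\hist}{\mathsf{hist}}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\Rees}{\mathsf{Rees}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Hard}{\mathsf{Hard}}
\newcommand{\Word}{\mathrm{Word}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Mem}{\mathrm{Mem}}
\newcommand{\var}{\mathrm{var}}

\title{Pigmented words and the complexity of the word and membership
problems of finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
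\maketitle

\begin{abstract}
The term operations of a finite monoid form a quotient of the clone of words.
We describe some of these quotients in the language of pigmented words. We obtain a finite
monoid whose identities can be checked in time $2^{n^{o(1)}}$ but, under the
exponential time hypothesis, not in polynomial time. Under this hypothesis,
identity checking in finite monoids therefore has no P versus coNP-complete
dichotomy. The weaker assumption that NP is not contained in subexponential
time gives the same conclusion, and the analogous statements hold for solving
one equation. The same construction provides, without any hypothesis, a finite
monoid generating a variety with an EXPSPACE-complete membership problem. This
is the highest possible complexity for a finite monoid or semigroup.
\end{abstract}

\section{Introduction}
Any finite monoid $M$ raises two basic algorithmic questions. The word problem,
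also called identity checking, asks whether two words define the same operation
on $M$. For instance, $xyx$ and $xy$ define the same operation on a
left-regular band, and different operations on a nontrivial group. The
membership problem asks whether a second finite monoid satisfies all the
identities of $M$, that is, whether it lies in the variety generated by $M$.
Both problems are decidable by exhaustive search. The study of their complexity
was proposed in the survey of Kharlampovich and Sapir~\cite{KS95}.

The word problem always lies in coNP. For a finite ring, it is either in P or
coNP-complete~\cite{BL93}. Both behaviors occur among monoids: the problem is
easy for commutative monoids, and it is coNP-complete for nonsolvable
groups~\cite{HLMS07} and for the six-element Brandt monoid~\cite{Sei05,Kli09}.
To our knowledge, it has remained open whether there is a third behavior. The
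same goes for the solvability of one equation, whereas a dichotomy does hold
for systems of equations over finite monoids~\cite{KTT07}. The closest results
are due to Idziak, Kawa{\l}ek, Krzaczkowski, and
Wei{\ss}~\cite{IKK20,Wei20,IKKW22}. They show that, under the exponential time
hypothesis (ETH), problems of this kind over certain solvable groups and
nilpotent algebras are not in P. To exclude completeness one also needs a fast
algorithm, and the algorithms proposed in this setting~\cite{BMMTT00,IKK20}
depend on conjectured lower bounds for modular circuits.

For general finite algebras, the membership problem lies in
2EXPTIME~\cite{BS00}, and Kozik~\cite{Koz09} built an algebra for which it is
complete for this class. Much less is known in the presence of associativity.
Jackson and McKenzie~\cite{JM06} found a finite semigroup and a finite monoid
with NP-hard membership problems, and Jackson~\cite{Jac15} proved the same for
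the Brandt monoid (see also the recent survey~\cite{Dre26}). We know of no
earlier example which is even PSPACE-hard.

We adopt the terminology of Giraudo~\cite{Gir23}. He attaches to each
letter of a word an element of a monoid, called its pigment, and solves word
problems by retaining only the first occurrences, the last occurrences, and the
multiset of the pigmented letters. We pigment each letter by the arrangement of
the last occurrences which precede it. His three invariants then determine the
value of a word in a Rees matrix monoid $\Rees_m$, and they show that the effect
of erasing variables is a sparse polynomial modulo $m$. In a second
application, the pigments are instructions for a finite automaton. In both
cases, a construction $\K$ turns constraints involving constants into ordinary
identities of a larger finite monoid.

This gives the two following results. First, the word problem of a monoid
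$\Int_6$ and the equation problem of the $25$-element monoid $\Rees_6$ are
solvable, unconditionally, in time $2^{2^{O(\sqrt{\log n})}}$. Under ETH, they
are neither in P nor complete for coNP or NP. With other moduli, it suffices to
assume that NP is not contained in subexponential time. Any such statement must
assume at least $\mathrm{P} \ne \mathrm{NP}$, and we do not know whether this
minimal assumption is enough. Second, with no assumption, a finite monoid
$\Hard$ has an EXPSPACE-complete membership problem, which matches the general
upper bound.

Section~\ref{sec:clones} recalls clones of monoids and pigmented words, and
states the decision problems. Section~\ref{sec:marked} presents the construction
$\K$, whose main property is Proposition~\ref{prop:test}.
Section~\ref{sec:word} treats the word problem and leads to
Theorems~\ref{thm:bounds} and~\ref{thm:dichotomy}. It relies on the work of
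Barrington, Beigel, and Rudich~\cite{BBR94} and of Tardos and
Barrington~\cite{TB98} on polynomials with composite moduli. We reprove what we
need from them. Section~\ref{sec:membership} treats the membership problem and
leads to Theorem~\ref{thm:membership}. A few questions close the text.

\subsubsection*{General notations and conventions}
We write $[n]$ for $\{1, \dots, n\}$, and logarithms are in base $2$. The set of
words on $A$ is $A^*$ and the empty word is $\epsilon$. A word $w$ has length
$\ell(w)$, its $i$-th letter is $w(i)$, and $w(i, j)$ is the possibly empty
factor $w(i) \dots w(j)$. The word $w|_Y$ is obtained from $w$ by erasing the
letters outside $Y$. Maps on sets of states act on the right. Polynomials have
integer coefficients and are evaluated only at points with coordinates in
$\{0, 1\}$. We keep them multilinear by the rule $z^2 = z$, which increases
neither the degree nor the number of monomials.

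\section{Clones of monoids and decision problems} \label{sec:clones}
We gather here the definitions used throughout, together with two standard
facts about varieties.

\subsection{Words and pigmented words}

\subsubsection{Identities}
Let $\X$ be a countably infinite set of variables and $M$ be a monoid. An
\emph{assignment} in $M$ is a map $\phi : \X \to M$, extended to a monoid
morphism on $\X^*$. We write $u \equiv_M v$ when $\phi(u) = \phi(v)$ for every
assignment. The pair $(u, v)$ is then an \emph{identity} of $M$, of length
$\ell(u) + \ell(v)$. The relation $\equiv_M$ is compatible with concatenation
and substitution. It is thus a congruence of the clone of words, and the
quotient is the clone of term operations of $M$. A monoid $T$ belongs to the
variety $\var(M)$ when $\equiv_M$ is contained in $\equiv_T$.

Let $A \subseteq \X$ be finite. The relation $\equiv_M$ \emph{saturates} a
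language $U \subseteq A^*$ if $u \in U$, $v \in A^*$, and $u \equiv_M v$ imply
$v \in U$.

\begin{lemma} \label{lem:saturation}
Let $U \subseteq A^*$ be a regular language with syntactic monoid $T$. Then
$T \in \var(M)$ if and only if $\equiv_M$ saturates $U$. Moreover, if an
identity of $M$ of length $l$ fails in $T$, there are $u \in U$ and
$v \in A^* \setminus U$ such that $u \equiv_M v$ and $\ell(u) \leq (l + 2) |T|$.
\end{lemma}
\begin{proof}
If $T \in \var(M)$, then $\equiv_M$-equivalent words of $A^*$ have the same
image in $T$, so that $U$ is saturated. Suppose now that an identity of length
$l$ fails under an assignment in $T$. Each element of $T$ is represented by a
word of $A^*$ shorter than $|T|$. By substituting such representatives for the
variables, we get two $\equiv_M$-equivalent words with different images in $T$.
Some context sends exactly one of them into $U$, and both sides of this context
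can be taken shorter than $|T|$. This provides $u$ and $v$.
\end{proof}

\subsubsection{Pigmented words}
The following notions come from~\cite{Gir23}. Given a monoid $\Pig$, an
\emph{$\Pig$-pigmented letter} is a pair $y^{[\alpha]}$ made of a \emph{value}
$y \in \X$ and a \emph{pigment} $\alpha \in \Pig$. The brackets distinguish
pigments from powers. An \emph{$\Pig$-pigmented word} $\pw$ is a word on such
letters, and $\sort(\pw)$ is the multiset of its letters. For $w \in \X^*$, the
words $\first(w)$ and $\last(w)$ keep respectively the first and the last
occurrence of each variable. For instance, $\first(xyxz) = xyz$ and
$\last(xyxz) = yxz$.

\subsection{Decision problems}

\subsubsection{Three problems}
For a fixed finite monoid $M$, we consider the following problems.
\begin{itemize}
\item $\Word(M)$: given $u, v \in \X^*$, decide whether $u \equiv_M v$.
\item $\Eq(M)$: given two words on variables and elements of $M$, decide whether
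some assignment gives them the same value.
\item $\Mem(M)$: given the table of a finite monoid $T$, decide whether
$T \in \var(M)$.
\end{itemize}
The first lies in coNP and the second in NP. The \emph{equational complexity}
$\beta_M(n)$ (see~\cite{MSW08}) is the least $l$ such that every monoid outside
$\var(M)$ with at most $n$ elements fails an identity of $M$ of length at
most~$l$.

\begin{proposition} \label{prop:general}
For any finite monoid $M$, $\Mem(M)$ lies in $\mathrm{EXPSPACE}$ and
$\beta_M(n) \leq 2n |M|^{|M|^n}$.
\end{proposition}
\begin{proof}
Let $|T| \leq n$ and regard the elements of $T$ as variables. Then
$T \notin \var(M)$ if and only if two $\equiv_M$-equivalent words on $T$ have
different products in $T$. Consider the morphism sending a word on $T$ to the
pair formed by the table of its operation on $M$ and its product in $T$. Its
image has at most $n |M|^{|M|^n}$ elements, each represented by a word shorter
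than this number. This bounds $\beta_M$. Besides, one can guess the two words
letter by letter while storing only their images, which takes exponential
space. Savitch's theorem concludes.
\end{proof}

\subsubsection{Complexity hypotheses}
By the sparsification lemma~\cite{IPZ01}, ETH implies that the satisfiability of
$3$-CNF formulas with $\mu$ clauses cannot be decided in time $2^{o(\mu)}$. We
use it only in this form. Let $\mathrm{SUBEXP}$ be the class of languages
decidable in deterministic time $O(2^{n^\varepsilon})$ for every
$\varepsilon > 0$. Then ETH implies
$\mathrm{NP} \not\subseteq \mathrm{SUBEXP}$.

\section{Marked monoids} \label{sec:marked}
Identities contain no constants. We describe here an extension of a finite
monoid in which a single identity expresses that a bounded system of
constraints has no solution. It is a Rees quotient, in the spirit of the
monoids of factors used by Perkins~\cite{Per69}.

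\subsection{Construction}
Let $N$ be a finite monoid and $R = (R_1, \dots, R_h)$ be a tuple of subsets of
$N$. Let $\omega \geq 2$ be the least integer such that $s^\omega = s^{2\omega}$
for all $s \in N$, and set $k := \omega + h$. The nonempty sequences
$(s_0, \dots, s_j)$ of elements of $N$ form a monoid for the product
\begin{equation}
(s_0, \dots, s_j) (t_0, \dots, t_l)
:= (s_0, \dots, s_{j - 1}, s_j t_0, t_1, \dots, t_l).
\end{equation}
The \emph{degree} of $(s_0, \dots, s_j)$ is $j$, and degrees add under this
product. A sequence is \emph{admissible} if its degree is less than $k$, or if
its degree is $k$ and
\begin{equation}
s_1 = \dots = s_{\omega - 1} = 1,
\qquad s_{\omega - 1 + i} \in R_i \quad \text{for all } i \in [h].
\end{equation}
These conditions involve neither $s_0$ nor $s_k$. The sequences which are not
admissible therefore form an ideal. The \emph{marked monoid} $\K(N, R)$ is
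obtained by collapsing this ideal to a zero $0$. It is finite, and its elements
of degree $0$ form a submonoid which we identify with $N$.

\subsection{Test words}
Fix a variable $x$. Given words $w_1, \dots, w_h$ without $x$, their
\emph{test word} is
\begin{equation}
\langle w_1, \dots, w_h \rangle := x^\omega \, w_1 x \, w_2 x \cdots w_h x.
\end{equation}
It has exactly $k$ occurrences of $x$. A \emph{solution} of $(w_1, \dots, w_h)$
is an assignment $\phi$ in $N$ such that $\phi(w_i) \in R_i$ for all
$i \in [h]$.

\begin{proposition} \label{prop:test}
Let $u := \langle w_1, \dots, w_h \rangle$. Then
$u \equiv_{\K(N, R)} x^\omega u$ if and only if $(w_1, \dots, w_h)$ has no
solution.
\end{proposition}
\begin{proof}
Let $\phi$ be a solution, and redefine $\phi(x)$ as the sequence $(1, 1)$. Then
\begin{equation} \label{equ:test}
\phi(u) = (\underbrace{1, \dots, 1}_{\omega}, \phi(w_1), \dots, \phi(w_h), 1)
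\end{equation}
is admissible, while $\phi(x^\omega u) = 0$.

Conversely, let $\phi$ be an assignment in $\K(N, R)$ separating the two words.
We have $\phi(x) \ne 0$, and $\phi(x) \notin N$ by the choice of $\omega$. Hence
$\phi(x)$ has positive degree, so that $\phi(x^\omega u) = 0$ and
$\phi(u) \ne 0$. This forces $\phi(x)$ to be a sequence $(s, t)$ of degree $1$
and the other variables of $u$ to take values in $N$. We obtain
\begin{equation}
\phi(u) = (s, \underbrace{ts, \dots, ts}_{\omega - 1},
t \phi(w_1) s, \dots, t \phi(w_h) s, t).
\end{equation}
By admissibility, $ts = 1$ and $t \phi(w_i) s \in R_i$. Since $N$ is finite,
$st = 1$ as well. Thus $s' \mapsto t s' s$ is an automorphism of $N$, and
$y \mapsto t \phi(y) s$ defines a solution.
\end{proof}

\section{A word problem of intermediate complexity} \label{sec:word}
In this section, $m = p_1 \cdots p_r$ is a fixed product of $r \geq 2$ distinct
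primes. Implied constants may depend on $m$. We first describe term operations
by pigmented words, then derive an algorithm, and finally prove a lower bound.

\subsection{Rees monoids and histories}

\subsubsection{The monoids}
Let $\Rees_m$ consist of a unit $1$ and of the triples $(i, g, j)$ with
$i, j \in \{0, 1\}$ and $g \in \mathbb{Z} / m \mathbb{Z}$, multiplied by
\begin{equation} \label{equ:rees}
(i, g, j) (i', g', j') := (i, \, g + j i' + g', \, j').
\end{equation}
This is a Rees matrix semigroup with a unit adjoined, and it has $4m + 1$
elements. Set $e := (0, 0, 0)$, $a := (0, 0, 1)$, and $b := (1, 0, 0)$, so that
$ab = (0, 1, 0)$. Let
\begin{equation}
\Int_m := \K\bigl(\Rees_m, (\{e\}, \{a\}, \{b\}, \{ab\})\bigr).
\end{equation}

\subsubsection{Histories}
The words without repeated variables form a monoid for the product
$\alpha \cdot \alpha' := \last(\alpha \alpha')$, which serves here as the monoid
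of pigments. The \emph{history} $\hist(w)$ of $w \in \X^*$ is the pigmented word
whose $j$-th letter has value $w(j)$ and pigment $\last(w(1, j - 1))$. For
instance,
\begin{equation}
\hist(xyxz) = x^{[\epsilon]} \, y^{[x]} \, x^{[xy]} \, z^{[yx]}.
\end{equation}

Let $\phi$ be an assignment in $\Rees_m$. A variable $y$ is \emph{active} if
$\phi(y) \ne 1$, and we then write $\phi(y) = (\rho_y, g_y, \kappa_y)$. The
\emph{weight} of a pigmented letter $y^{[\alpha]}$ is
\begin{itemize}
\item $0$ if $y$ is not active;
\item $g_y$ if $y$ is active and $\alpha$ has no active letter;
\item $g_y + \kappa_{y'} \rho_y$ if $y$ is active and $y'$ is the rightmost
active letter of $\alpha$.
\end{itemize}
The \emph{weight} of $w$ is the sum of the weights of the elements of the
multiset $\sort(\hist(w))$.

\begin{lemma} \label{lem:history}
If $w$ has no active letter, then $\phi(w) = 1$. Otherwise,
$\phi(w) = (\rho_y, g, \kappa_{y'})$, where $y$ is the leftmost active letter of
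$\first(w)$, $g$ is the weight of $w$, and $y'$ is the rightmost active letter
of $\last(w)$.
\end{lemma}
\begin{proof}
Any word $w'$ has the same leftmost active letter as $\first(w')$ and the same
rightmost active letter as $\last(w')$. The weight of the $j$-th letter of
$\hist(w)$ is therefore, by~\eqref{equ:rees}, what the multiplication by
$\phi(w(j))$ adds to the middle coordinate. The statement follows by induction
on $\ell(w)$.
\end{proof}

The three invariants appearing here are those which define the pigmented
pillars of~\cite{Gir23}. The history does not depend on $\phi$, so it also
describes all the assignments obtained from $\phi$ by deactivating variables.

\begin{lemma} \label{lem:sparse}
Let $w$ be a word of length at most $n$ whose letters are all active for $\phi$.
There is a polynomial $f_w$ in indeterminates $z_y$, with at most $4n^2$
monomials, such that for any Boolean point $z$, the residue of $f_w(z)$ modulo
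$m$ is the weight of $w$ once all variables $y$ with $z_y = 1$ are reassigned
to~$1$.
\end{lemma}
\begin{proof}
Let $y^{[\alpha]}$ be a letter of $\hist(w)$ and $t := \ell(\alpha) \leq n - 1$.
By taking an integer representative of $g_y$, the new weight of this letter is
\begin{equation}
(1 - z_y) \Bigl(g_y + \rho_y \sum_{i \in [t]} \kappa_{\alpha(i)}
\bigl(1 - z_{\alpha(i)}\bigr) z_{\alpha(i + 1)} \cdots z_{\alpha(t)}\Bigr).
\end{equation}
This expands into at most $2(1 + 2t) \leq 4n$ monomials. We sum over the letters
of $\hist(w)$.
\end{proof}

\subsection{Assignments with few active variables}

\subsubsection{Roots of polynomials}
A \emph{nontrivial root} modulo $m$ of a family of polynomials is a nonzero
Boolean point at which all of them vanish modulo $m$. The next lemma is the
degree bound of Tardos and Barrington~\cite{TB98}, stated for several
polynomials.

\begin{lemma} \label{lem:degree}
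For any $h \geq 1$, there is $c > 0$ such that for any $d \geq 1$, any $h$
polynomials of degree at most $d$, without constant terms and in at least
$2^{c d^{r - 1}}$ indeterminates, have a nontrivial root modulo $m$.
\end{lemma}
\begin{proof}
We begin with Chevalley's argument. Modulo a prime $p$, any $h'$ polynomials $f$
of degree at most $d$, without constant terms and in $\nu > (p - 1) d h'$
indeterminates, have a nontrivial root. Otherwise, $\prod_f (1 - f^{p - 1})$
would agree modulo $p$ with $\prod_{i \in [\nu]} (1 - z_i)$ at every Boolean
point. This is impossible, since a function has a unique multilinear
representation and the first polynomial has degree less than $\nu$.

Let $\sigma(t)$ be the number of subsets of $[t]$ with at most $d$ elements. Set
$t_0 := 1$ and $t_{i + 1} := t_i \, m d h \, \sigma(t_i)$. We show by induction
on $i \leq r$ that $t_i$ indeterminates suffice for a nontrivial root modulo
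$p_1 \cdots p_i$. This is clear for $i = 0$.

For the inductive step, put $t := t_i$ and $p := p_{i + 1}$, and split the
$t_{i + 1}$ indeterminates into $t$ groups of size $m d h \, \sigma(t)$. We
construct nonzero Boolean points $v_1, \dots, v_t$, with $v_j$ supported by the
$j$-th group, such that each polynomial $f$ of the family satisfies
\begin{equation} \label{equ:blocks}
f(\xi_1 v_1 + \dots + \xi_j v_j) \equiv 0 \pmod p
\qquad \text{for all } \xi \in \{0, 1\}^j.
\end{equation}
This holds for $j = 0$. Given $v_1, \dots, v_{j - 1}$, let $z$ be a generic
point supported by the $j$-th group, and regard
\begin{equation}
f(\xi_1 v_1 + \dots + \xi_{j - 1} v_{j - 1} + z)
- f(\xi_1 v_1 + \dots + \xi_{j - 1} v_{j - 1})
\end{equation}
as a multilinear polynomial in $\xi$. It has at most $\sigma(t)$ coefficients,
each of which is a polynomial in $z$ of degree at most $d$ without constant
term. As $f$ ranges over the family, we get at most $h \sigma(t)$ such
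coefficients. They have a nontrivial root $v_j$ modulo $p$ by the first
paragraph, and~\eqref{equ:blocks} follows.

The $h$ polynomials $f(\xi_1 v_1 + \dots + \xi_t v_t)$ in $\xi$ have degree at
most $d$ and no constant terms. By induction, they have a nontrivial root $\xi$
modulo $p_1 \cdots p_i$. By~\eqref{equ:blocks}, the point $\sum_j \xi_j v_j$ is
a nontrivial root of the family modulo $p_1 \cdots p_{i + 1}$.

Finally, $t_1 = 2mdh$. The bound $\sigma(t) \leq 2^t$ gives $\log t_2 = O(d)$,
and the bound $\sigma(t) \leq (t + 1)^d$ gives
$\log t_{i + 1} = O(d \log t_i)$ for $i \geq 2$. Hence
$\log t_r = O(d^{r - 1})$. Any further indeterminates are set to $0$.
\end{proof}

A standard random restriction replaces the degree by the number of monomials.

\begin{lemma} \label{lem:root}
For any $h \geq 1$, there is $c' > 0$ such that for any $s \geq 2$, any $h$
polynomials without constant terms, with at most $s$ monomials in total and in
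$\nu \geq 2^{c' (\log s)^{1 - 1/r}}$ indeterminates, have a nontrivial root
modulo $m$.
\end{lemma}
\begin{proof}
Set $d := \lceil (\log s)^{1/r} \rceil$ and $t := \lceil 2^{c d^{r - 1}} \rceil$,
with $c$ as in Lemma~\ref{lem:degree}. Both $\log t$ and $(\log s) / d$ are
$O((\log s)^{1 - 1/r})$. We can thus choose $c'$ so that $\nu \geq t s^{1/d}$.
Pick a set of $t$ indeterminates uniformly at random. It contains all the
indeterminates of a given monomial of degree greater than $d$ with probability
at most
\begin{equation}
(t / \nu)^{d + 1} \leq s^{-(d + 1)/d} < 1/s.
\end{equation}
Some choice therefore contains no such monomial of the family. After setting
the other indeterminates to $0$, all polynomials have degree at most $d$, and
Lemma~\ref{lem:degree} applies.
\end{proof}

\subsubsection{Erasing variables}
We now show that all but a few variables can be erased without changing the
values of a bounded number of words.

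\begin{lemma} \label{lem:erase}
Fix $h \geq 1$. Let $w_1, \dots, w_h$ be words of length at most $n$, where
$n \geq 2$, let $\phi$ be an assignment in $\Rees_m$, and let $Y_0$ be a finite
set of variables. There is a set $Y \supseteq Y_0$ such that
$|Y| \leq |Y_0| + 2^{O((\log n)^{1 - 1/r})}$ and $\phi(w_i|_Y) = \phi(w_i)$ for
all $i \in [h]$.
\end{lemma}
\begin{proof}
Take $Y \supseteq Y_0$ of least cardinality satisfying these $h$ equalities. Let
$w'_i$ be $w_i|_Y$ without its inactive letters. Let $Y_1$ be obtained from
$Y \setminus Y_0$ by removing the first and the last letter of each nonempty
$w'_i$. In each polynomial $f_{w'_i}$ of Lemma~\ref{lem:sparse}, set $z_y := 0$
for $y \notin Y_1$ and remove the constant term. We obtain $h$ polynomials in
$|Y_1|$ indeterminates with at most $s := 4hn^2$ monomials in total.

Suppose that they have a nontrivial root modulo $m$, with support
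$Z \subseteq Y_1$. Erasing $Z$ from a nonempty $w'_i$ preserves its first
letter, its last letter, and its weight. By Lemma~\ref{lem:history}, it
preserves its value. Then $Y \setminus Z$ contradicts the minimality of $Y$.
Hence $|Y_1| < 2^{c' (\log s)^{1 - 1/r}}$ by Lemma~\ref{lem:root}, and we
conclude since $|Y| \leq |Y_0| + 2h + |Y_1|$.
\end{proof}

\begin{proposition} \label{prop:erase}
Let $u$ and $v$ be words of length at most $n$, where $n \geq 2$, and let $\phi$
be an assignment in $\Int_m$. There is a set $Y$ of at most
$2^{O((\log n)^{1 - 1/r})}$ variables such that $\phi(u|_Y) = \phi(u)$ and
$\phi(v|_Y) = \phi(v)$.
\end{proposition}
\begin{proof}
Let $k$ be the constant of the construction of $\Int_m$. A position of a word is
\emph{marked} if the value of its letter lies outside $\Rees_m$. We build a set
$Y_0$ and a list of words by treating each $w \in \{u, v\}$ as follows.
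\begin{enumerate}
\item[(I)] If $w$ has more than $k$ marked positions, put the letters of $k + 1$
of them in $Y_0$. Then $\phi(w|_Y) = 0 = \phi(w)$ for any $Y \supseteq Y_0$.
\item[(II)] Otherwise, write $w = w_0 y_1 w_1 \cdots y_j w_j$, where $j \leq k$
and $y_1, \dots, y_j$ occupy the marked positions. Put $y_1, \dots, y_j$ in
$Y_0$ and $w_0, \dots, w_j$ in the list.
\end{enumerate}
Both $Y_0$ and the list have at most $2k + 2$ elements, and the letters of the
listed words take values in $\Rees_m$. Let $Y$ be given by
Lemma~\ref{lem:erase}. In case~(II),
\begin{equation}
\phi(w|_Y) = \phi(w_0|_Y) \phi(y_1) \phi(w_1|_Y) \cdots \phi(y_j) \phi(w_j|_Y)
= \phi(w),
\end{equation}
as required.
\end{proof}

\subsection{Encoding satisfiability}
The following polynomial is the one of Barrington, Beigel, and
Rudich~\cite{BBR94}. Polynomials of this kind were already combined with ETH to
study equations over groups~\cite{IKKW22}.

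\begin{lemma} \label{lem:bbr}
From a $3$-CNF formula $\Phi$ with $\mu \geq 2$ clauses, one can compute in time
$2^{O(\mu^{1/r} \log \mu)}$ the list of the monomials and coefficients of a
polynomial $P$ such that a Boolean point $z$ satisfies $\Phi$ if and only if
$P(z) \equiv 1 \pmod m$.
\end{lemma}
\begin{proof}
Let $V_j$ be the polynomial equal to $1$ when the $j$-th clause is violated and
to $0$ otherwise. It has at most $8$ monomials. Let $q_i$ be the least power of
$p_i$ exceeding $\mu^{1/r}$, and set
\begin{equation}
P_i := \sum_{J \subseteq [\mu], \ |J| < q_i} (-1)^{|J|} \prod_{j \in J} V_j.
\end{equation}
If $z$ violates exactly $t$ clauses, then
$P_i(z) = \sum_{j < q_i} (-1)^j \binom{t}{j}$. This is $1$ when $t = 0$ and
$(-1)^{q_i - 1} \binom{t - 1}{q_i - 1}$ otherwise. By Lucas' theorem, $P_i(z)$
is congruent modulo $p_i$ to $1$ if $q_i$ divides $t$, and to $0$ if not.

By the Chinese remainder theorem, some integer combination $P$ of the $P_i$
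satisfies $P \equiv P_i \pmod{p_i}$ for all $i$. Then $P(z) \equiv 1 \pmod m$ if
and only if $q_1 \cdots q_r$ divides $t$. As $t \leq \mu < q_1 \cdots q_r$, this
means $t = 0$. The expansion of $P_i$ has at most $(8\mu)^{q_i}$ terms and
$q_i \leq p_i \mu^{1/r}$, which gives the running time.
\end{proof}

The ability of such Rees monoids to count conjunctions is familiar from the
algebraic theory of communication complexity (see~\cite{Tes03}). We need a form
of it which remains valid when the variables take arbitrary values.

\begin{proposition} \label{prop:reduction}
From a $3$-CNF formula $\Phi$ with $\mu \geq 2$ clauses, one can compute in time
$2^{O(\mu^{1/r} \log \mu)}$ an equation over $\Rees_m$ and two words $u$ and $v$
such that the following are equivalent: $\Phi$ is satisfiable, the equation has
a solution, and $u \not\equiv_{\Int_m} v$.
\end{proposition}
\begin{proof}
For a word $w$, consider the word with constants
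\begin{equation}
\Delta(w) := (awb) \, (ewe) \, (awe)^{m - 1} \, (ewb)^{m - 1}.
\end{equation}
Under any assignment $\phi$, each bracketed factor has a value of the form
$(0, g, 0)$, and such elements multiply by adding their middle coordinates. If
$\phi(w) = 1$, the middle coordinate of $\phi(\Delta(w))$ is $1$. If
$\phi(w) = (i, g, j)$, it is
\begin{equation}
(i + g + j) + g - (i + g) - (g + j) = 0.
\end{equation}

Reduce the coefficients of the polynomial of Lemma~\ref{lem:bbr} modulo $m$, and
write it as $\sum_Z c_Z \prod_{y \in Z} z_y$ with $0 < c_Z < m$. Let $w_Z$ be
the product of the variables of $Z$, and set
$w := e \prod_Z \Delta(w_Z)^{c_Z}$. Given $\phi$, put $z_y := 1$ if
$\phi(y) = 1$ and $z_y := 0$ otherwise. Every Boolean point arises in this way.
A product in $\Rees_m$ equals $1$ only if all its factors do, so that
$\phi(w) = (0, P(z), 0)$. The equation $w = ab$ thus has a solution exactly when
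$\Phi$ is satisfiable.

Finally, let $w'$ be obtained from $w$ by replacing $e$, $a$, and $b$ by new
variables $x_e$, $x_a$, and $x_b$. By Proposition~\ref{prop:test}, the words
$u := \langle x_e, x_a, x_b, w' \rangle$ and $v := x^\omega u$ have the stated
property.
\end{proof}

\subsection{Failure of the dichotomy}
It remains to put the two bounds together.

\begin{theorem} \label{thm:bounds}
Let $m$ be a product of $r \geq 2$ distinct primes. On inputs of length $n$, the
problems $\Word(\Int_m)$ and $\Eq(\Rees_m)$ are decidable in deterministic time
\begin{equation}
2^{2^{O((\log n)^{1 - 1/r})}} \leq 2^{n^{o(1)}}.
\end{equation}
Under ETH, neither is decidable in time $2^{o((\log n / \log \log n)^r)}$.
\end{theorem}
\begin{proof}
Erasing a variable amounts to assigning $1$ to it. By
Proposition~\ref{prop:erase}, two words separated by an assignment in $\Int_m$
are therefore separated by one sending all but
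$t = 2^{O((\log n)^{1 - 1/r})}$ variables to $1$. For an equation over
$\Rees_m$, regard the constants as variables with prescribed values, and take
them as the set $Y_0$ of Lemma~\ref{lem:erase}. This shows that a solvable
equation has a solution of the same form. In both cases, it suffices to try
$n^{O(t)}$ assignments. Since $\log \log n = O((\log n)^{1 - 1/r})$, the upper
bound follows.

The instances of Proposition~\ref{prop:reduction} have length at most
$n = 2^{c \mu^{1/r} \log \mu}$ for some constant $c$, and for this $n$ we have
$\log n / \log \log n = O(\mu^{1/r})$. An algorithm as in the last sentence of
the statement would thus decide satisfiability in time $2^{o(\mu)}$.
\end{proof}

\begin{theorem} \label{thm:dichotomy}
Assume that $\mathrm{NP} \not\subseteq \mathrm{SUBEXP}$. For every squarefree
$m$ with sufficiently many prime factors, $\Word(\Int_m)$ is neither in
$\mathrm{P}$ nor $\mathrm{coNP}$-complete, and $\Eq(\Rees_m)$ is neither in
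$\mathrm{P}$ nor $\mathrm{NP}$-complete. Under ETH, this already holds for
$m = 6$.
\end{theorem}
\begin{proof}
If one of these problems were complete, even for polynomial-time Turing
reductions, then by Theorem~\ref{thm:bounds} every language of NP would be
decidable in time $2^{n^{o(1)}}$. This contradicts the assumption.

The class $\mathrm{SUBEXP}$ is closed under polynomial-time reductions. Hence
there is $\varepsilon > 0$ such that satisfiability of $3$-CNF formulas cannot
be decided in time $O(2^{\mu^\varepsilon})$. As soon as $r \geq 2$ and
$1/r < \varepsilon$, Proposition~\ref{prop:reduction} shows that neither problem
lies in P. Under ETH, Theorem~\ref{thm:bounds} gives this for $r = 2$.
\end{proof}

The reduction produces only nonempty words. The same statements therefore hold
when these monoids are regarded as semigroups.

\section{A membership problem of maximal complexity} \label{sec:membership}
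We now show that the space bound of Proposition~\ref{prop:general} is attained.
We first encode computations by pigmented words, and then remove the pigments
through the construction $\K$. No complexity hypothesis is used in this section.

\subsection{Computations as pigmented words}

\subsubsection{Families of small automata}
Fix a deterministic one-tape Turing machine deciding an EXPSPACE-complete
language. On an input $\zeta$, it starts on cell $0$, moves its head at each
step, and stays within the cells $0, \dots, 2^\lambda - 1$, where $\lambda$ is a
fixed polynomial in $\ell(\zeta)$. We also require that for each $j \geq 1$, it
accepts some input of length $j$ after at least $2^{2^j}$ steps. For this,
choose a language containing a word of each positive length, and let the machine
begin by running a binary counter on $2^j$ cells.

The next lemma is a succinct variant of Kozen's encoding of computations by
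intersections of automata~\cite{Koz77}.

\begin{lemma} \label{lem:automata}
There are a finite set $Q_0$, a state $q_0 \in Q_0$, and a subset
$F_0 \subseteq Q_0$ with the following property. Any input $\zeta$ determines an
alphabet $\Gamma$, a set $I$ of binary strings of a common polynomial length,
and maps $\delta(\iota, \gamma) : Q_0 \to Q_0$, for $\iota \in I$ and
$\gamma \in \Gamma$, such that
\begin{enumerate}
\item[(i)] the alphabet $\Gamma$, membership in $I$, and each
$\delta(\iota, \gamma)$ are computable in time polynomial in $\ell(\zeta)$;
\item[(ii)] the automata $(Q_0, \delta(\iota, -), q_0, F_0)$, $\iota \in I$,
accept a common word if and only if the machine accepts $\zeta$, and any such
word is at least as long as the computation.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ consist of the pairs $(i, b) \in [\lambda] \times \{0, 1\}$ and of
the transitions of the machine. A \emph{record} is a word
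$(1, b_1) \cdots (\lambda, b_\lambda) \, t$, where $t$ is a transition. It stands
for a step performed on the cell of address $\sum_i b_i 2^{i - 1}$. Consider the
following conditions on a word.
\begin{enumerate}
\item[(C1)] It is a nonempty concatenation of records.
\item[(C2)] The first transition leaves the initial state, each later one leaves
the state reached by the previous one, and the last reaches the accepting state.
\item[(C3)] For each $i \in [\lambda]$, the bit $b_i$ is $0$ in the first record.
It changes from a record to the next exactly when, in the former, the head moves
right and $b_1, \dots, b_{i - 1}$ are all $1$, or the head moves left and they
are all $0$.
\item[(C4)] For each address, the first record with this address reads the
initial content of the cell, and each later one reads the symbol written by the
previous record with this address.
\end{enumerate}
By induction on the records, a word satisfies these conditions exactly when it
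describes an accepting computation on $\zeta$.

Condition~(C1) restricts the first letter, the last letter, and the factors of
length $2$. We use one automaton for the two ends and one for each forbidden
factor. The other automata only need to be correct on words satisfying~(C1). One
automaton checks~(C2) by storing a state of the machine. For each $i$, one
automaton checks~(C3) by storing the expected value of $b_i$ and two flags about
the lower bits. For each address, one automaton checks~(C4). It stores whether
the current record has matched the address so far, together with the last
symbol written there or the fact that the cell is untouched. The address and the
initial content of the cell enter only through its transition maps.

The numbers of states are thus bounded independently of $\zeta$. Give each
automaton a new nonaccepting initial state, add unreachable states, and rename
the states, so that all share the same $Q_0$, $q_0$, and $F_0$. Index each
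automaton by its kind and its parameter, padded to a common length.
Property~(i) is then clear.
\end{proof}

\subsubsection{Total words}
Let $Q$ be a finite set with an initial state and a set of accepting states. We
take as monoid of pigments the monoid $\Pig$ of the pairs $(\tau_0, \tau_1)$ of
maps from $Q$ to $Q$. Given a Boolean point $z$, the letter
$y^{[(\tau_0, \tau_1)]}$ acts on $Q$ as $\tau_{z_y}$. In this way, pigmented
words are programs in the sense of Barrington~\cite{Bar89}. A pigmented word is
\emph{total} if, for every $z$, it sends the initial state to an accepting
state.

\begin{lemma} \label{lem:total}
There are such a set $Q$ and an integer $d$ with the following property. From
$\zeta$, one can compute in polynomial time a finite set $Y$ of variables and a
set $B$ of $\Pig$-pigmented words of length $d$ with values in $Y$, such that
$B^*$ contains a total word if and only if the machine accepts $\zeta$. Any
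total word of $B^*$ is at least as long as the computation.
\end{lemma}
\begin{proof}
Let $Q_1 := Q_0 \sqcup \{\top\}$, where $\top$ is accepting and fixed by all the
maps $\delta(\iota, \gamma)$. Choose $d \geq 3$ and a surjection from
$\{0, 1\}^d$ onto the set of the maps of $Q_1$ fixing $\top$. We call a string a
\emph{code} of its image.

By Lemma~\ref{lem:automata}, one can build in polynomial time a Boolean circuit
which, on input $\iota$, tests whether $\iota \in I$ and outputs a code of
$\delta(\iota, \gamma)$ for each $\gamma \in \Gamma$. Let $Y$ contain one
variable for each input and each gate. Let $\Phi$ be the usual $3$-CNF formula
on $Y$ stating that the gates are correctly evaluated and that the test
succeeds. Its satisfying points correspond to the elements of $I$.

Set $Q := Q_1 \times \{0, 1\}^d$, with initial state $(q_0, 0^d)$ and with
acceptance read on the first component. The second component is a register. Let
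$y_1, \dots, y_d \in Y$, and let $\theta$ be any function from $\{0, 1\}^d$ to
the maps of $Q_1$. Some pigmented word of length $d$ acts on the first component
as $\theta(z_{y_1}, \dots, z_{y_d})$. Indeed, let its $j$-th letter have value
$y_j$ and write $z_{y_j}$ in the $j$-th place of the register, and let its last
letter then also apply $\theta$ of the register. Let $B$ consist of the following
words of this kind.
\begin{itemize}
\item For each clause of $\Phi$, a \emph{filter}. It reads the variables of the
clause, with repetitions to reach length $d$. It acts on $Q_1$ as the identity
if the clause is satisfied, and as the constant map $\top$ otherwise.
\item For each $\gamma \in \Gamma$, a word $\pw_\gamma$. It reads the $d$ output
variables associated with $\gamma$ and applies the map which they encode.
\end{itemize}

Suppose that all the automata accept $\gamma_1 \cdots \gamma_l$. Concatenate all
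the filters and then $\pw_{\gamma_1} \cdots \pw_{\gamma_l}$. A point violating
$\Phi$ leads to $\top$, and a point satisfying $\Phi$ simulates one of the
automata on $\gamma_1 \cdots \gamma_l$. This pigmented word is thus total.
Conversely, take a total word of $B^*$, and let
$\pw_{\gamma_1}, \dots, \pw_{\gamma_l}$ be its factors from $B$ other than
filters. At the point corresponding to $\iota \in I$, the filters act trivially
on $Q_1$. Hence every automaton accepts $\gamma_1 \cdots \gamma_l$, and
Lemma~\ref{lem:automata} concludes.
\end{proof}

\subsection{Removing the pigments}

\subsubsection{Flattening}
Write $\Pig = \{\alpha_1, \dots, \alpha_p\}$ and introduce a new variable
$x_\alpha$ for each pigment $\alpha$. Let $A'$ consist of these variables and of
$Y$, and let $A := A' \sqcup \{x\}$. The \emph{flattening} $\fl(\pw)$ of a
pigmented word $\pw$ is obtained by replacing each letter $y^{[\alpha]}$ by
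$y x_\alpha$. The words of $\fl(B)$ have length $D := 2d$.

We define two finite monoids which do not depend on $\zeta$. The first one
evaluates flattened words. Consider the direct product of the monoid of maps of
$Q \times \{0, 1\}$ and of the multiplicative monoid $\{0, 1\}$. Let $N_0$ be
its submonoid generated by
\begin{equation}
\mathbf{s} := \bigl((q, b) \mapsto (q, 1), \ 1\bigr)
\quad \text{and} \quad
\bar{\alpha} := \bigl((q, b) \mapsto (q \tau_b, 0), \ 0\bigr),
\quad \alpha = (\tau_0, \tau_1) \in \Pig.
\end{equation}
The elements of $N_0$ with second coordinate $1$ form the set
$E := \{1, \mathbf{s}\}$. A product thus lies in $E$ if and only if all its
factors do. For a Boolean point $z$ on $Y$, let $\phi_z$ be the assignment with
$\phi_z(x_\alpha) := \bar{\alpha}$ and $\phi_z(y) := \mathbf{s}^{z_y}$. If $\pw$
sends $q$ to $q'$ at the point $z$, then $\phi_z(\fl(\pw))$ sends $(q, 0)$ to
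$(q', 0)$. Let $G$ be the set of the elements of $N_0$ which send $(q, 0)$, for
the initial state $q$ of $Q$, to a pair whose first component is not accepting.
We obtain
\begin{equation} \label{equ:total}
\pw \text{ is total} \iff \phi_z(\fl(\pw)) \notin G \text{ for all } z.
\end{equation}

The second monoid controls the shape of words.

\begin{lemma} \label{lem:shape}
There is a finite monoid $N_1$, depending only on $D$, such that $\equiv_{N_1}$
saturates the languages $\{\epsilon\}$, $\{x_\alpha\}$, $Y^*$, and $\fl(B)^*$
on the alphabet $A'$.
\end{lemma}
\begin{proof}
Let $\Omega$ be an alphabet with $D + 1$ letters and let $o \in \Omega$. Let
$N_1$ be the direct product of the syntactic monoids of the languages
$\{\epsilon\}$, $\{o\}$, $o^*$, $(\Omega^D)^*$, and $(\Omega^D)^* w \, \Omega^*$
for $w \in \Omega^D$. Then $\equiv_{N_1}$ saturates the inverse images of these
languages under all morphisms from $A'^*$ to $\Omega^*$, as well as their
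Boolean combinations.

The languages $\{\epsilon\}$, $\{x_\alpha\}$, $Y^*$, and $(A'^D)^*$ are such
inverse images, under morphisms sending letters to letters. So is
$(A'^D)^* w A'^*$ for any $w \in A'^D$: map the letters of $w$ injectively into
$\Omega$, and all other letters to one remaining letter. Finally, $\fl(B)^*$ is
obtained from $(A'^D)^*$ by removing the languages $(A'^D)^* w A'^*$ for all
$w \in A'^D \setminus \fl(B)$.
\end{proof}

\subsubsection{The monoid and the test language}
Let
\begin{equation}
\Hard := \K\bigl(N_0 \times N_1, \
(\{\bar{\alpha}_1\} \times N_1, \dots, \{\bar{\alpha}_p\} \times N_1, \
E \times N_1, \ G \times N_1)\bigr).
\end{equation}
This finite monoid and its constants $\omega$ and $k$ do not depend on $\zeta$.
With the input $\zeta$, we associate the language
\begin{equation}
U_\zeta := \bigl\{
\langle x_{\alpha_1}, \dots, x_{\alpha_p}, w, \fl(\pw) \rangle :
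w \in Y^*, \ \pw \in B^* \bigr\} \subseteq A^*
\end{equation}
and its syntactic monoid $T_\zeta$. Observe that
$U_\zeta = L_0 x L_1 \cdots x L_k$, where each $L_i$ is one of the languages of
Lemma~\ref{lem:shape}.

\begin{lemma} \label{lem:size}
The table of $T_\zeta$ can be computed from $\zeta$ in polynomial time.
\end{lemma}
\begin{proof}
The syntactic class of a word for $\fl(B)^*$ is determined by the following
data: its prefix and its suffix of length $D$, or the whole word if it is
shorter; its length modulo $D$; and, for each residue modulo $D$, whether all
its factors of length $D$ starting at a position with this residue lie in
$\fl(B)$. As $D$ is constant, there are polynomially many classes. Each of the
other languages $L_i$ has at most three classes.

For $U_\zeta$, all words with more than $k$ occurrences of $x$ are
syntactically equivalent. The class of $w_0 x w_1 \cdots x w_j$, where
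$j \leq k$ and $w_i \in A'^*$, is determined by $j$ and by the classes of the
$w_i$ for $L_0, \dots, L_k$. As $k$ is constant, $T_\zeta$ has polynomial size.

Besides, $U_\zeta$ is recognized by a deterministic automaton of polynomial
size, which counts the occurrences of $x$ and runs an automaton for the current
$L_i$. We minimize it and enumerate its transition monoid, which is $T_\zeta$,
by multiplying by generators until no new element appears.
\end{proof}

\begin{lemma} \label{lem:correct}
Let $u = \langle x_{\alpha_1}, \dots, x_{\alpha_p}, w, \fl(\pw) \rangle$ be a
word of $U_\zeta$.
\begin{enumerate}
\item[(i)] If $\pw$ is total and $w$ contains all the variables of $Y$, then
$u \equiv_{\Hard} x^\omega u$ and $x^\omega u \notin U_\zeta$.
\item[(ii)] If $\pw$ is not total, then any $v \in A^*$ such that
$u \equiv_{\Hard} v$ belongs to $U_\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
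For~(i), suppose that $(x_{\alpha_1}, \dots, x_{\alpha_p}, w, \fl(\pw))$ has a
solution, and let $\phi$ be its component in $N_0$. The first $p$ constraints
give $\phi(x_\alpha) = \bar{\alpha}$ for all $\alpha$. Since $\phi(w) \in E$, we
have $\phi(y) \in E$ for all $y \in Y$. Hence $\phi$ agrees on $A'$ with some
$\phi_z$. The last constraint $\phi(\fl(\pw)) \in G$ then
contradicts~\eqref{equ:total}. There is thus no solution, and
Proposition~\ref{prop:test} gives the identity. The word $x^\omega u$ has too
many occurrences of $x$ to lie in $U_\zeta$.

For~(ii), choose by~\eqref{equ:total} a point $z$ such that
$\phi_z(\fl(\pw)) \in G$, and write $u = u_0 x u_1 \cdots x u_k$ with
$u_i \in L_i$. Let $\psi$ be any assignment in $N_1$. Define an assignment
$\phi$ in $\Hard$ by sending $x$ to the sequence $(1, 1)$ of degree $1$, and
each $y \in A'$ to the element $(\phi_z(y), \psi(y))$ of $N_0 \times N_1$. The
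constraints put no condition on the component in $N_1$. Hence, as
in~\eqref{equ:test}, $\phi(u)$ is the admissible sequence
$(\phi(u_0), \dots, \phi(u_k))$.

Since $\phi(v) = \phi(u)$ is nonzero and has degree $k$, we have
$v = v_0 x v_1 \cdots x v_k$ with $v_i \in A'^*$ and $\phi(v_i) = \phi(u_i)$. In
particular, $\psi(v_i) = \psi(u_i)$. As $\psi$ is arbitrary,
$v_i \equiv_{N_1} u_i$. By Lemma~\ref{lem:shape}, $v_i \in L_i$ for all $i$, so
that $v \in U_\zeta$.
\end{proof}

\subsection{Completeness}
We can now state the main result of this section.

\begin{theorem} \label{thm:membership}
The problem $\Mem(\Hard)$ is $\mathrm{EXPSPACE}$-complete for polynomial-time
many-one reductions. Moreover, there is $\varepsilon > 0$ such that for all
large enough $n$,
\begin{equation}
2^{2^{n^\varepsilon}} \leq \beta_{\Hard}(n) \leq 2^{2^{O(n)}}.
\end{equation}
\end{theorem}
\begin{proof}
Both upper bounds come from Proposition~\ref{prop:general}. By
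Lemma~\ref{lem:correct}, $\equiv_{\Hard}$ saturates $U_\zeta$ if and only if
$B^*$ contains no total word. By Lemmas~\ref{lem:saturation}
and~\ref{lem:total}, $T_\zeta$ therefore lies in $\var(\Hard)$ if and only if
the machine rejects $\zeta$. This is a polynomial-time reduction by
Lemma~\ref{lem:size}. Since EXPSPACE is closed under complementation,
completeness follows.

Let $c$ be such that $|T_\zeta| \leq j^c$ for all inputs $\zeta$ of length
$j \geq 2$. Take an input of length $j$ which is accepted after at least
$2^{2^j}$ steps, so that $T_\zeta \notin \var(\Hard)$. Suppose that an identity
of $\Hard$ of length $l$ fails in $T_\zeta$. By Lemma~\ref{lem:saturation}, some
$u \in U_\zeta$ of length at most $(l + 2) j^c$ is $\equiv_{\Hard}$-equivalent
to a word of $A^* \setminus U_\zeta$. By Lemma~\ref{lem:correct}, $u$ contains
the flattening of a total word of $B^*$. Lemma~\ref{lem:total} then gives
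$(l + 2) j^c \geq 2^{2^j}$. By taking $j := \lfloor n^{1/c} \rfloor$, we get the
lower bound for any $\varepsilon < 1/c$.
\end{proof}

In a monoid, an identity $(u, v)$ is equivalent to $(yu, yv)$ for a new variable
$y$. A monoid thus lies in $\var(\Hard)$ if and only if it lies in the variety
of semigroups generated by $\Hard$. The proof of Proposition~\ref{prop:general}
applies to semigroups by using nonempty words. Hence
Theorem~\ref{thm:membership} holds for this variety of semigroups as well.

\section{Open questions and future work}
The construction $\K$ has produced a word problem of intermediate complexity and
a membership problem of maximal complexity. Several points are left unsettled.

\subsection*{Weaker hypotheses}
Theorem~\ref{thm:dichotomy} assumes more than $\mathrm{P} \ne \mathrm{NP}$. We
ask whether this inequality alone yields a finite monoid whose word problem is
neither in P nor coNP-complete. Our examples also depend on subgroups of
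composite order, so a dichotomy for aperiodic monoids remains possible.

\subsection*{Exact running times}
The two bounds of Theorem~\ref{thm:bounds} are far apart. If the number of
indeterminates in Lemma~\ref{lem:degree} could be taken polynomial in $d$, then
the choice $d = \lceil \log s \rceil$ in Lemma~\ref{lem:root} would give a
quasipolynomial algorithm. It is also natural to ask whether the problems
$\Word(\Int_m)$ represent infinitely many polynomial-time degrees.

\subsection*{Small monoids}
The monoid $\Hard$ is very large. It would be interesting to know how small a
monoid with an EXPSPACE-complete membership problem can be, and whether the
six-element Brandt monoid is already one.

\end{document}
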